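\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}

\begin{document}

\title{Ballistic orbits of the triangle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the triangle map, a two-parameter family of piecewise affine parabolic maps of
the torus, conjectured to be strictly ergodic when its parameters are independent
irrationals. We disprove this conjecture: every open set of parameters contains a set of
Diophantine pairs, of positive Hausdorff dimension, for which the map has ballistic orbits
and is not uniquely ergodic. We also show that strict ergodicity does hold for a residual
set of parameters. The counterexamples are limits of islands of the kind analysed by Alwani
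and Vivaldi, linked together by a parity property of a first-return map.
\end{abstract}
\maketitle

\section{Introduction}\label{section:Introduction}

In a parabolic dynamical system, nearby orbits separate at a polynomial rate. In the
classical continuous examples this slow divergence comes with great uniformity: every orbit
of an irrational skew-translation of the torus is uniformly distributed \cite{Furstenberg}.
Discontinuities can destroy such uniformity, as is well known for interval exchanges and
flows on surfaces \cite{Veech,Keane,MasurSmillie}. Much less is understood when
discontinuities and shear act together.

A standard model for their interaction is the \textit{triangle map} $T$ of the torus $\T^2$,
where $\T=\R/\Z$:
\begin{equation}\label{eq:Map}
\begin{array}{rcl}
y_{t+1}&\equiv&y_t+\alpha\,\theta(x_t)+\beta\\
x_{t+1}&\equiv&x_t+y_{t+1}
\end{array}
\qquad
\theta(x)=\begin{cases}
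1 & \mbox{if } 0\leqslant x<1/2\\
-1& \mbox{if } 1/2\leqslant x<1.
\end{cases}
\end{equation}
The parameter is $p=(\alpha,\beta)\in\R^2$, and congruences are modulo 1 unless stated
otherwise. The map is invertible and preserves area. Casati and Prosen \cite{CasatiProsen}
derived it from the billiard in a thin triangle, and gave numerical evidence of ergodicity,
mixing, and normal diffusion of the sums
$$
S_t=\theta(x_0)+\cdots+\theta(x_{t-1}).
$$
Later work has dealt with its complexity \cite{DegliEspostiGalatolo}, its statistical
properties \cite{HorvatEtAl}, its periodic orbits on rational lattices \cite{NRV}, and
transport and resonances \cite{DegliEsposti}. For billiards in triangles with an irrational
angle, ergodicity and weak mixing are established in the recent preprints
\cite{OpenAI1,OpenAI2}. Results of that kind describe almost every orbit. For the triangle
map, Horvat, Degli Esposti, Isola, Prosen and Bunimovich proposed a statement about all
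orbits \cite[conjecture 2]{HorvatEtAl}.

\begin{conjecture}
If $\alpha$ and $\beta$ are irrational and $\beta\notin\Z+\alpha\Z$, then $T$ is strictly
ergodic, that is, minimal and uniquely ergodic.
\end{conjecture}

The hypothesis is meant to exclude periodic orbits. As written it does not quite do so (see
the end of section \ref{section:Islands}), and the substantial question arises when
$1,\alpha,\beta$ are linearly independent over $\Q$. Then $y_t\not\equiv y_0$ for $t\neq0$,
so no orbit visits a horizontal circle twice. We shall show that the conjecture fails even
if $p$ is \textit{Diophantine}, meaning that, for some $C,\gamma>0$,
$$
|k_0+k_1\alpha+k_2\beta|\geqslant C\,(|k_1|+|k_2|)^{-\gamma}
$$
for all integers $k_0,k_1,k_2$ with $(k_1,k_2)\neq(0,0)$.

The \textit{drift} of an orbit is the limit of $S_t/t$, if it exists, and an orbit with
non-zero drift is \textit{ballistic}. A uniformly distributed orbit has zero drift.

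\begin{theorem}\label{thm:Main}
Every non-empty open set $U\subset\R^2$ contains a compact set $K$ of positive Hausdorff
dimension, consisting of Diophantine pairs, such that for $p\in K$ the map $T$ has a
non-atomic invariant probability measure $\nu$ with
$$
\int\theta(x)\,\mathrm{d}\nu\neq0.
$$
For these parameters $T$ is not uniquely ergodic, and it has uncountably many ballistic
orbits. If $U$ meets the line $\alpha+\beta=0$, then $K$ can be chosen so that the integral
exceeds any given number smaller than $1$.
\end{theorem}

These parameters are dense, but they are exceptional in the sense of category.

\begin{theorem}\label{thm:Residual}
For $p$ in a dense $G_\delta$ subset of $\R^2$, every orbit of $T$ is uniformly distributed
in $\T^2$, and $T$ is strictly ergodic.
\end{theorem}

The mechanism behind theorem \ref{thm:Main} comes from the work of Alwani and Vivaldi
\cite{AlwaniVivaldi} on the island chains of a discrete twist map \cite{ZhangVivaldi}.
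Inside such an island, an orbit is accelerated towards a discontinuity from both sides, and
it rotates by alternating between two parabolic arcs. They regard the first-return map to a
horizontal ray as an interval exchange, and reduce it to a finite modular system, where a
parity condition separates periodic orbits from escaping ones. We use the same ingredients,
with unequal accelerations, so that one arc lasts much longer than the other. The periodic
orbit of the island then inherits the drift of the long arc, up to a small error. A parity
argument allows us to build a new island with almost the same drift, and to continue
indefinitely.

In section \ref{section:FirstReturnMap} we study the first-return maps to three symmetry
lines, for rational parameters with odd denominator. In section \ref{section:Parity} we
deduce arithmetical conditions which force two different drifts to occur on the same line
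(proposition \ref{prop:Parity}). In section \ref{section:Islands} we show that two adjacent
periodic intervals with different drifts generate an island when the parameters are
perturbed (proposition \ref{prop:Island}). The two steps are iterated in section
\ref{section:Parameters}, where the set $K$ is constructed. Theorems \ref{thm:Main} and
\ref{thm:Residual} are proved in sections \ref{section:Ballistic} and
\ref{section:Uniform}, respectively.

Several auxiliary ideas have precedents. The reversibility of $T$ on rational lattices is
studied in \cite{NRV}, and symmetric orbits of lattice maps are obtained by counting points
on symmetry lines in \cite{RobertsVivaldi,AkiyamaPetho}. As we recall it, the unequal
division of an odd lattice between two half-circles was used by Arnold, Dauer, Doucette and
Wolf to find escape orbits when $\beta=0$. Trees of approximants are a familiar source of
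non-ergodic directions on flat surfaces \cite{MasurSmillie}. Theorem \ref{thm:Residual}
rests on a theorem of Kerckhoff, Masur and Smillie \cite{KMS}, and on an approximation
argument in the spirit of that paper.

Our results do not decide whether $T$ is uniquely ergodic for Lebesgue-almost every $p$, or
whether it is minimal whenever $1,\alpha,\beta$ are independent. Nor do they address the
conjectured mixing property.

\section{First-return map}\label{section:FirstReturnMap}

In this section we introduce the symmetry lines of $T$, and a dense set of parameters for
which the dynamics on these lines reduces to a finite permutation.

Since $y_t\equiv x_t-x_{t-1}$, the system (\ref{eq:Map}) is equivalent to the recursion
\begin{equation}\label{eq:Recursion}
x_{t+1}-2x_t+x_{t-1}\equiv\alpha\theta_t+\beta,
\end{equation}
where $\theta_t=\theta(x_t)$. The sequence $(\theta_t)$ is the \textit{code} of the orbit.
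A \textit{centre} of the orbit is a number $c\in\frac12\Z$ such that $x_{2c-t}\equiv x_t$
for all $t$. The \textit{type} of $c$ is $0$ if $c\notin\Z$, and is the sign of $\theta_c$
otherwise. The recursion is invariant under time reversal, and two consecutive terms
determine the orbit. Therefore, for $t\in\Z$,
\begin{equation}\label{eq:Centres}
\begin{array}{rcl}
t-\frac12 \mbox{ is a centre}&\iff& y_t\equiv0,\\[2pt]
t \mbox{ is a centre}&\iff& 2y_t+\alpha\theta_t+\beta\equiv0.
\end{array}
\end{equation}
To the three types $\tau\in\{0,+,-\}$ we associate the \textit{symmetry lines}
$\Gamma_\tau=\Gamma_\tau(p)$:
\begin{align*}
\Gamma_0&=[0,1)\times\{0\},\\
\Gamma_+&=[0,1/2)\times\{-(\beta+\alpha)/2\},\\
\Gamma_-&=[1/2,1)\times\{-(\beta-\alpha)/2\}.
\end{align*}
(The parameters are real numbers, so the division by 2 is unambiguous.)

We say that $p$ is an \textit{odd point of order $q$} if $q$ is an odd positive integer and
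$\alpha,\beta\in\frac2q\Z$. Any odd multiple of an order is again an order, and the odd
points are dense in $\R^2$. At an odd point of order $q$, the map $T$ permutes each of the
two lattices
$$
\LL_j=\Bigl\{\Bigl(\frac{j}{2q}+\frac kq,\ \frac lq\Bigr)\in\T^2\,:\,k,l\in\Z\Bigr\},
\qquad j=0,1,
$$
which have $q^2$ points each. A \textit{cell} is a horizontal interval
$$
\bigl[x,\,x+\tfrac1{2q}\bigr)\times\{y\},\qquad (x,y)\in\LL_0\cup\LL_1.
$$
The function $\theta$ is constant on every cell, so $T$ permutes the cells by translations.
All points of a cell are thus periodic, with the same code, the same drift, and the same
period, which is at most $q^2$. Since $(\beta\pm\alpha)/2\in\frac1q\Z$, each symmetry line
is a union of cells. The first-return map $\mathrm{F}_\tau$ to $\Gamma_\tau$ is an interval
exchange which permutes them.

\begin{lemma}\label{lemma:Involution}
Let $p$ be an odd point, and let $\tau$ be a type. Then $\mathrm{F}_\tau$ is an involution,
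and $\Gamma_\tau$ meets a periodic orbit whose centres, taken modulo the minimal period,
are one of type $\tau$ and one of a different type.
\end{lemma}

\begin{proof}
Consider an orbit in $\LL_j$ which meets $\Gamma_\tau$, and let $P$ be its minimal period.
By (\ref{eq:Centres}) it has a centre $c$ of type $\tau$. The reflections about $c$ and
$c'$ compose to the translation by $2(c'-c)$, so the set of all centres is
$c+\frac P2\Z$. Modulo $P$ there are exactly two of them.

As $q$ is odd, the congruence $2y+\beta\pm\alpha\equiv0$ has a single solution in
$\frac1q\Z/\Z$, namely $-(\beta\pm\alpha)/2$. By (\ref{eq:Centres}), the points of the
orbit on $\Gamma_\tau$ are then in bijection with its centres of type $\tau$, modulo $P$.
If both centres have type $\tau$, the orbit has two points on $\Gamma_\tau$, which
$\mathrm{F}_\tau$ exchanges. Otherwise it has one, which $\mathrm{F}_\tau$ fixes. Hence
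$\mathrm{F}_\tau$ is an involution, and it remains to find a fixed point.

The set $\Gamma_0\cap\LL_0$ has $q$ elements. For each sign, the sets
$\Gamma_\pm\cap\LL_0$ and $\Gamma_\pm\cap\LL_1$ have $q$ elements in total. In all cases
there is $j$ for which $\Gamma_\tau\cap\LL_j$ has odd cardinality. This set is invariant
under the involution $\mathrm{F}_\tau$, so it contains a fixed point.
\end{proof}

\section{Parity}\label{section:Parity}

In this section we convert lemma \ref{lemma:Involution} into information on drifts.

A rational number $\rho\in[-1,1]$ can be written uniquely as $\rho=(a-b)/(a+b)$, with $a$
and $b$ co-prime non-negative integers. Its \textit{class} is the residue of $(a,b)$ modulo
2, one of the three non-zero elements of $(\Z/2\Z)^2$. The class can be read from any
representation in which $a$ and $b$ are not both even, because their greatest common
divisor is then odd. Let
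$$
e_0=(0,0),\qquad e_+=(1,0),\qquad e_-=(0,1).
$$
The assignment $\{\tau,\tau'\}\mapsto e_\tau+e_{\tau'}$ is a bijection between the pairs of
distinct types and the classes. We say that $\rho$ is \textit{foreign} to $\tau$ if its
class corresponds to the pair which does not contain $\tau$. Thus the classes foreign to
$0,+,-$ are $(1,1)$, $(0,1)$, $(1,0)$, respectively.

\begin{proposition}\label{prop:Parity}
Let $p$ be an odd point.
\begin{enumerate}
\item[(i)] If some point of $\Gamma_\tau$ has a drift foreign to $\tau$, then the drift is
not constant on $\Gamma_\tau$.
\item[(ii)] There is a symmetry line on which the drift is not constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an orbit of minimal period $P$ whose two centres have distinct types $\tau,\tau'$.
Let $a$ and $b$ be the numbers of symbols $+1$ and $-1$ in one period of its code, so that
the drift is $(a-b)/(a+b)$. The reflection about a centre is an involution of $\Z/P\Z$
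which preserves the code, and its fixed points are the integer centres. Therefore
$$
(a,b)\equiv e_\tau+e_{\tau'}\pmod 2,
$$
and the drift has class $e_\tau+e_{\tau'}$, which is not foreign to $\tau$. By lemma
\ref{lemma:Involution}, the line $\Gamma_\tau$ meets such an orbit. This proves (i).

Now form a graph on the three types, joining $\tau$ to $\tau'\neq\tau$ if some orbit in
$\LL_0\cup\LL_1$ has centres of both types. By lemma \ref{lemma:Involution} no vertex is
isolated, so some vertex $\tau$ is joined to both of the others. The two corresponding
orbits meet $\Gamma_\tau$, and their drifts have different classes. This proves (ii).
\end{proof}

\section{Islands}\label{section:Islands}

In this section we perturb an odd point, and construct a periodic orbit which oscillates
between two adjacent cells.

The simplest instance is $p=(0,0)$, $q=1$. The two halves of $\Gamma_0$ consist of fixed
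points, with drifts $1$ and $-1$. For small $\alpha>0$ and $\beta=-\rho\alpha$, in the
coordinates $X=(x-1/2)/\alpha$ and $Y=y/\alpha$, the map near $(1/2,0)$ reads
$$
Y_{t+1}=Y_t-\mathrm{sign}(X_t)-\rho,\qquad X_{t+1}=X_t+Y_{t+1}.
$$
For $\rho=0$ this is one of the nonlinear rotations of \cite{AlwaniVivaldi}. At a general
odd point the acceleration is constant only on average, and a periodic ripple is added to
each parabolic arc. In \cite{AlwaniVivaldi}, the closing of the orbits is derived from a
second-moment identity. Here it will follow from the symmetry of the two cells.

\begin{proposition}\label{prop:Island}
Let $p$ be an odd point of order $q$. Let $L$ and $R$ be adjacent cells of
$\Gamma_\tau(p)$, with $L$ on the left, whose drifts $\rho_L$ and $\rho_R$ are different.
Let $\rho$ lie strictly between $\rho_L$ and $\rho_R$, with $h\rho\in\Z$ for some positive
integer $h$. If $\epsilon$ has the sign of $\rho_R-\rho_L$, and
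\begin{equation}\label{eq:epsilon}
0<|\epsilon|\leqslant\frac{1}{200\,q^{25}h^2},
\end{equation}
then the map with parameter $p'=p+\epsilon\,(-1,\rho)$ has a periodic orbit of drift
$\rho$ which meets $\Gamma_\tau(p')$.
\end{proposition}

\begin{proof}
Writing $p'=(\alpha',\beta')$, we have
\begin{equation}\label{eq:Kick}
\alpha'\theta+\beta'=\alpha\theta+\beta+\epsilon(\rho-\theta),\qquad\theta=\pm1.
\end{equation}

We first fix the durations of the arcs. Let $P\leqslant q^4$ be the product of the periods
of $L$ and $R$, and let $D=|\rho_R-\rho_L|$. The integers $P\rho_L$ and $P\rho_R$ have the
parity of $P$, so
\begin{equation}\label{eq:Gap}
2q^{-4}\leqslant 2/P\leqslant D\leqslant 2.
\end{equation}
The numbers
$$
m=10P^2h\,|\rho-\rho_L|,\qquad n=10P^2h\,|\rho_R-\rho|
$$
are positive integer multiples of $10P$, and $m+n\leqslant20P^2h$. They satisfy
\begin{equation}\label{eq:mn}
\rho=\frac{m\rho_R+n\rho_L}{m+n},\qquad
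\frac{mn}{m+n}\geqslant5P,\qquad mn\leqslant100P^4h^2.
\end{equation}
The quantities $g_R=\epsilon(\rho_R-\rho)$ and $g_L=\epsilon(\rho-\rho_L)$ are positive,
and we let
$$
v=\tfrac12\,g_R\,mP=\tfrac12\,g_L\,nP=\tfrac12\,|\epsilon|PD\,\frac{mn}{m+n}.
$$
From (\ref{eq:epsilon}), (\ref{eq:Gap}) and (\ref{eq:mn}) we obtain
\begin{equation}\label{eq:v}
v\geqslant5|\epsilon|P,\qquad
v\,(m+n)P\leqslant100\,|\epsilon|P^6h^2\leqslant\frac1{2q}.
\end{equation}

Next we describe the unperturbed motion. We index time by $I=\Z$ if $\tau=\pm$, and by
$I=\Z+\frac12$ if $\tau=0$, in such a way that the centre associated with $L$ and $R$ is at
time $0$. Let $(\theta^L_t)$ and $(\theta^R_t)$, $t\in I$, be the two codes. Let $z^R_t$ be
the $x$-coordinate of the left end-point of the image of $R$ at time $t$, and let $z^L_t$
be that of the right end-point of the image of $L$. These four sequences are even and
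$P$-periodic. For $A\in\{L,R\}$, the pair $(z^A,\theta^A)$ satisfies
(\ref{eq:Recursion}) with parameter $p$. The two cells share an end-point and lie on the
same symmetry line, so
\begin{equation}\label{eq:Overlap}
z^L_t\equiv z^R_t\quad(t\in I,\ |t|\leqslant1),
\qquad\mbox{and}\qquad
\theta^L_0=\theta^R_0\quad\mbox{if }\tau=\pm.
\end{equation}

We now construct the ripples. For $A\in\{L,R\}$ consider the signed measure on $\R$
$$
\lambda^A=\sum_{t\in I}\epsilon(\rho-\theta^A_t)\,\delta_t
-\epsilon(\rho-\rho_A)\,\mathrm{d}t,
$$
where $\delta_t$ is the unit mass at $t$. It is even and $P$-periodic. Over one period it
has total mass zero, and total variation at most $4|\epsilon|P$. Let $r^A$ be the even
continuous function with $r^A(0)=0$ whose second derivative, in the sense of distributions,
is $\lambda^A$. Its first derivative is odd and $P$-periodic, with oscillation at most
$2|\epsilon|P$. So this derivative has zero mean, and its modulus is at most
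$2|\epsilon|P$. It follows that $r^A$ is $P$-periodic, and (\ref{eq:v}) gives
\begin{equation}\label{eq:Ripple}
|r^A(t)|\leqslant\tfrac25\,v\,\mathrm{dist}(t,P\Z).
\end{equation}

The two arcs are
$$
\xi^R(t)=\tfrac12\,g_R\,t\,(mP-t)+r^R(t),\qquad
\xi^L(t)=\tfrac12\,g_L\,t\,(nP+t)+r^L(t).
$$
The second derivative of $\xi^A$ is $\sum_{t\in I}\epsilon(\rho-\theta^A_t)\delta_t$. Thus
$\xi^A$ is piecewise affine, and its second difference at $t\in I$ is
$\epsilon(\rho-\theta^A_t)$. By (\ref{eq:Kick}), the sequence
$$
w^A_t=z^A_t+\xi^A(t),\qquad t\in I,
$$
together with $\theta^A$, satisfies (\ref{eq:Recursion}) with parameter $p'$.

We verify that the arcs match at both ends. Each of the functions $\xi^R$ and $\xi^L$ has
odd part $vt$, so their difference is even, and it vanishes at $0$. It is affine on
$[-\frac12,\frac12]$ if $\tau=0$, and on $[-1,1]$ if $\tau=\pm$, by (\ref{eq:Overlap}).
Hence it vanishes on that interval, and
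$$
w^R_t\equiv w^L_t\qquad(t\in I,\ |t|\leqslant1).
$$
Moreover, $w^R$ is symmetric about $mP/2$, and $w^L$ is symmetric about $-nP/2$. For the
same values of $t$ we then have
$$
w^R_{mP+t}\equiv w^R_{-t}\equiv w^L_{-t}\equiv w^L_{-nP+t}.
$$
We may therefore define a sequence of period $(m+n)P$ by
$$
(x_t,\theta_t)=\begin{cases}
(w^R_t,\theta^R_t)&\mbox{if } 0\leqslant t\leqslant mP\\
(w^L_t,\theta^L_t)&\mbox{if } -nP\leqslant t\leqslant0,
\end{cases}
$$
and this sequence satisfies (\ref{eq:Recursion}) with parameter $p'$ at every $t\in I$,
including the junctions.

To see that it is an orbit, we must check that $\theta_t=\theta(x_t)$. For $0<t<mP$, let
$d=\min(t,mP-t)$. The parabolic part of $\xi^R(t)$ equals $v\,t(mP-t)/(mP)$, which lies
between $vd/2$ and $vd$. From (\ref{eq:Ripple}) and (\ref{eq:v}) we find
$$
0<\tfrac1{10}\,vd\leqslant\xi^R(t)\leqslant\tfrac75\,vd
\leqslant\tfrac7{10}\,v\,mP<\frac1{2q}.
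$$
So $x_t$ lies in the $x$-projection of the image of $R$ at time $t$, and
$\theta(x_t)=\theta^R_t$. The same estimate gives $-1/(2q)<\xi^L(t)<0$ for $-nP<t<0$,
whence $\theta(x_t)=\theta^L_t$. The junction times belong to $I$ only if $\tau=\pm$. At
those times $x_t$ is the left end-point of $R$, and the symbol $\theta^R_0$ is again
correct.

We have obtained a periodic orbit, whose drift is $\rho$ by (\ref{eq:mn}). Since $m$ is
even, its centre $c=mP/2$ is a multiple of $P$. If $\tau=0$, then
$x_{c+1/2}\equiv x_{c-1/2}$, and the orbit meets $\Gamma_0$. If $\tau=\pm$, then
$\theta_c=\theta^R_0$ has sign $\tau$, and the symmetry of $\xi^R$ about $c$ gives
$$
x_c-x_{c-1}\equiv-\tfrac12(\alpha\theta_c+\beta)-\tfrac12\,\epsilon(\rho-\theta_c)
=-\tfrac12(\alpha'\theta_c+\beta').
$$
Thus the orbit meets $\Gamma_\tau(p')$.
\end{proof}

Along the segment of parameters in proposition \ref{prop:Island}, the number
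$\beta'+\rho\alpha'$ is a rational constant. If $\rho\neq0$ and $\alpha'$ is irrational,
then $\beta'$ is irrational, and $\beta'\notin\Z+\alpha'\Z$ because $\rho\notin\Z$. So the
literal hypothesis of the conjecture is compatible with periodic orbits, and
\cite[lemma 1]{HorvatEtAl}, which excludes them, needs a stronger assumption such as
independence over $\Q$. Our remaining task is to move off all rational lines.

\section{Parameters}\label{section:Parameters}

In this section we alternate propositions \ref{prop:Parity} and \ref{prop:Island} to
produce a Cantor set of Diophantine parameters. Distances in $\R^2$ refer to the maximum
norm.

Fix a type $\tau$. A pair $(p,\rho)$ is \textit{admissible} if $p$ is an odd point, the
drift is not constant on $\Gamma_\tau(p)$, and $\rho$ is one of its values there. The next
lemma shows that admissible pairs reproduce themselves.

\begin{lemma}\label{lemma:Step}
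Let $(p,\rho)$ be admissible, with $p$ of order $q>10^4$. Then there are a rational number
$\rho'$, with $0<|\rho'-\rho|<q^{-4}$, and $q^{40}$ distinct odd points $p'$ of order
$q^{80}$, such that each pair $(p',\rho')$ is admissible and
$$
p'-p\in\R\,(-1,\rho'),\qquad 0<|p'-p|\leqslant q^{-34}.
$$
\end{lemma}

\begin{proof}
The line $\Gamma_\tau(p)$ contains two adjacent cells, one with drift $\rho$ and the other
with a drift $\tilde\rho\neq\rho$. By (\ref{eq:Gap}), there is an open interval $J$ of
length $q^{-4}$ which has $\rho$ as an end-point and lies between $\rho$ and $\tilde\rho$.
In particular, $J\subset(-1,1)$.

Let $(a_0,b_0)$ be the class foreign to $\tau$, and let $h\in\{5q^4,5q^4+1\}$ have the
parity of $a_0+b_0$. The numbers $(a-b)/h$, where
$$
a+b=h,\qquad (a,b)\equiv(a_0,b_0)\pmod2,
$$
form an arithmetic progression with difference $4/h<q^{-4}$. Let $\rho'$ be a term lying in
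$J$. The corresponding $a$ and $b$ are positive, so $\rho'$ is foreign to $\tau$.

Since $h\leqslant6q^4$, we have $200q^{25}h^2\leqslant7200\,q^{33}<q^{34}$. We apply
proposition \ref{prop:Island} to the two cells and to $\rho'$, with $\epsilon$ of the
required sign and
$$
|\epsilon|=2hj\,q^{-80},\qquad j=1,\ldots,q^{40}.
$$
This is legitimate, as $|\epsilon|\leqslant12q^{-36}\leqslant q^{-34}$. Both $\epsilon$ and
$\epsilon\rho'$ belong to $2q^{-80}\Z$, so $p'=p+\epsilon(-1,\rho')$ is an odd point of
order $q^{80}$. The line $\Gamma_\tau(p')$ contains a point of drift $\rho'$, and
$(p',\rho')$ is admissible by proposition \ref{prop:Parity} (i).
\end{proof}

\begin{proposition}\label{prop:Cantor}
Let $(p_0,\rho_0)$ be admissible, and let $\eta>0$. There is a compact set $K$ of
Diophantine pairs, within distance $\eta$ of $p_0$ and of Hausdorff dimension at least
$1/160$, with the following property. Each $p\in K$ is the limit of parameters $p_k$ at
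which $T$ has a periodic orbit, and the drifts $\rho_k$ of these orbits converge to a
number $\rho_\infty$ with $|\rho_\infty-\rho_0|<\eta$.
\end{proposition}

\begin{proof}
Choose an order $q_0>10^4$ of $p_0$ with $2q_0^{-4}<\eta$, and let $q_{k+1}=q_k^{80}$.
Repeated use of lemma \ref{lemma:Step} gives a tree of admissible pairs, rooted at
$(p_0,\rho_0)$. A pair of generation $k$ has order $q_k$, and has $q_k^{40}$ children.

Around each parameter of generation $k$ we place the closed square of radius $2q_k^{-34}$.
The square of a child lies in that of its parent. Distinct points of the lattice
$(2q_k^{-1}\Z)^2$ are at least $2/q_k$ apart. By induction, the parameters of generation
$k$ are therefore distinct, and their squares are at least $1/q_k$ apart. Let $K$ be the
set of points which belong to a square of every generation. A point $p\in K$ determines a
branch $(p_k,\rho_k)$ of the tree, with
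\begin{equation}\label{eq:Approximation}
|p-p_k|\leqslant2q_k^{-34},\qquad
\sum_{k\geqslant0}|\rho_{k+1}-\rho_k|<2q_0^{-4}<\eta.
\end{equation}
This proves the assertions on the location of $K$ and on the drifts.

To estimate the dimension, distribute a unit mass on $K$ by dividing the mass of each
square equally among its children. For $k\geqslant1$, a square of generation $k$ has mass
at most $q_{k-1}^{-40}=q_{k+1}^{-1/160}$. A set whose diameter $\delta$ satisfies
$1/q_{k+1}\leqslant\delta<1/q_k$ meets at most one such square, so its mass is at most
$\delta^{1/160}$. Hence any cover of $K$ by sets of small diameters $\delta_i$ has
$\sum\delta_i^{1/160}\geqslant1$, and the dimension is at least $1/160$.

It remains to show that $p\in K$ is Diophantine. The non-zero vectors $p_{k+1}-p_k$ and
$p_{k+2}-p_{k+1}$ are parallel to $(-1,\rho_{k+1})$ and $(-1,\rho_{k+2})$, and
$\rho_{k+1}\neq\rho_{k+2}$. So three consecutive points of the branch are never collinear.
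Let
$$
\ell(\alpha,\beta)=k_0+k_1\alpha+k_2\beta,\qquad H=|k_1|+|k_2|\geqslant1,
$$
with integer coefficients, and let $i$ be the least index with $q_i\geqslant H$. For some
$j\in\{i,i+1,i+2\}$ we have $\ell(p_j)\neq0$, and then $|\ell(p_j)|\geqslant1/q_j$. By
(\ref{eq:Approximation}),
$$
|\ell(p)|\geqslant\frac1{q_j}-2Hq_j^{-34}\geqslant\frac1{2q_j}
\geqslant\frac12\,q_i^{-6400}.
$$
Finally, $q_i\leqslant q_0H^{80}$, because either $i=0$ or $q_{i-1}<H$. This is a
Diophantine bound.
\end{proof}

We have made no attempt to optimise the exponents.

\section{Ballistic orbits}\label{section:Ballistic}

In this section we pass to the limit along the periodic orbits constructed above, and prove
theorem \ref{thm:Main}. Since $T$ is discontinuous, we take the limit in a space where the
code is recorded along with the orbit.

Let $\Omega=(\T\times\{\pm1\})^\Z$, a compact metrisable space on which the shift acts
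continuously. Let $\Omega_p$ be the set of sequences $(x_t,\theta_t)$ which satisfy
(\ref{eq:Recursion}), and for which $x_t$ lies in the closed arc $[0,1/2]$ when
$\theta_t=1$, and in the closed arc $[1/2,1]$ when $\theta_t=-1$. Every orbit of $T$
defines an element of $\Omega_p$. We write $\mathcal{M}_p$ for the set of shift-invariant
probability measures on $\Omega_p$, and $\pi:\Omega\to\T^2$ for the continuous map sending
a sequence to $(x_0,y_0)=(x_0,x_0-x_{-1})$.

\begin{lemma}\label{lemma:Measures}
The following hold.
\begin{enumerate}
\item[(i)] If $p_k\to p$ and $\mu_k\in\mathcal{M}_{p_k}$, then every weak limit point of
$(\mu_k)$ belongs to $\mathcal{M}_p$.
\item[(ii)] If $\mu\in\mathcal{M}_p$ and $\nu=\pi_*\mu$ has no atoms, then $\nu$ gives no
mass to the lines $x=0$ and $x=1/2$, it is invariant under $T$, and
$\int\theta(x)\,\mathrm{d}\nu=\int\theta_0\,\mathrm{d}\mu$.
\item[(iii)] If $1,\alpha,\beta$ are linearly independent over $\Q$, then $\pi_*\mu$ has no
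atoms, for every $\mu\in\mathcal{M}_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A limit point is shift-invariant. The set $\{(p,\omega):\omega\in\Omega_p\}$ is closed,
so each point outside $\Omega_p$ has an open neighbourhood which misses $\Omega_{p_k}$ for
all large $k$. Such a neighbourhood has zero mass in the limit.

(ii) By Poincar\'e recurrence, for $\mu$-almost every sequence with $x_0\in\{0,1/2\}$ there
is $t\geqslant1$ with $x_t\in\{0,1/2\}$. From (\ref{eq:Recursion}) we have
$$
x_t\equiv x_0+t\,y_0+\sum_{s=0}^{t-1}(t-s)(\alpha\theta_s+\beta),
$$
which confines $(x_0,y_0)$ to a countable set. As $\nu$ has no atoms, the event
$x_0\in\{0,1/2\}$ has measure zero. Hence $\theta_t=\theta(x_t)$ for all $t$, almost
everywhere, and $\pi$ carries the shift to $T$.

(iii) If $z$ were an atom, recurrence to $\pi^{-1}(z)$ would give a sequence in $\Omega_p$
with $y_t\equiv y_0$ for some $t\geqslant1$. Then
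$(\theta_0+\cdots+\theta_{t-1})\alpha+t\beta$ would be an integer, contrary to the
assumption.
\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thm:Main}]
Take an odd point $p_0\in U$. By proposition \ref{prop:Parity} (ii), the drift is not
constant on some line $\Gamma_\tau(p_0)$, so it takes a value $\rho_0\neq0$ there. The pair
$(p_0,\rho_0)$ is admissible. We apply proposition \ref{prop:Cantor}, with
$\eta<|\rho_0|$ small enough to ensure that $K\subset U$.

Let $p\in K$, and let $\mu_k\in\mathcal{M}_{p_k}$ be the uniform measure on the periodic
orbit of drift $\rho_k$. Let $\mu$ be a weak limit point of these measures. The coordinate
$\theta_0$ is continuous on $\Omega$, so
$$
\int\theta_0\,\mathrm{d}\mu=\rho_\infty\neq0.
$$
Since $p$ is Diophantine, lemma \ref{lemma:Measures} shows that $\nu=\pi_*\mu$ is a
non-atomic invariant measure of $T$ with $\int\theta(x)\,\mathrm{d}\nu=\rho_\infty$. Area
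is also invariant, and it gives $\theta$ zero mean. So $T$ is not uniquely ergodic.

By Birkhoff's theorem, the drift exists $\nu$-almost everywhere and has mean $\rho_\infty$.
The ballistic points thus form a set of positive $\nu$-measure. This set is uncountable,
since $\nu$ has no atoms.

Finally, if $U$ meets the line $\alpha+\beta=0$, we choose the odd point $p_0$ on that
line. The points of $\Gamma_0$ with $0\leqslant x<1/2$ are then fixed, with drift $1$. The
other points of $\Gamma_0$ have periodic codes containing the symbol $-1$, so their drift
is smaller than $1$. Hence $(p_0,1)$ is admissible for $\tau=0$, and the above argument
gives $\rho_\infty>1-\eta$, with $\eta$ as small as we please.
\end{proof}

\section{Uniformly distributed orbits}\label{section:Uniform}

In this section we prove theorem \ref{thm:Residual}. We again perturb rational parameters,
but now we vary $\beta$ alone. All orbits receive the same acceleration, and no island can
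form.

We shall use the following theorem of Kerckhoff, Masur and Smillie \cite{KMS}: \textit{on
a compact connected translation surface, the straight-line flow in almost every direction
is uniquely ergodic.} That is, normalised area is the only invariant probability measure
carried by the trajectories which avoid the singular points.

\begin{lemma}\label{lemma:Rational}
Let $p=(a/q,b/q)$, where $a,b\in\Z$ and $q$ is an odd prime not dividing $a$. If
$\mu\in\mathcal{M}_p$, and $qy_0$ is uniformly distributed in $\T$ under $\mu$, then
$\pi_*\mu$ is area.
\end{lemma}

\begin{proof}
The measure $\nu=\pi_*\mu$ has no atoms. By lemma \ref{lemma:Measures} (ii), it is
invariant under $T$ and gives no mass to the discontinuity lines. The function $qy$, taken
modulo 1, is invariant, and its level sets are
$$
\Sigma_c=\T\times\{c+j/q\,:\,j\in\Z/q\Z\},\qquad 0\leqslant c<1/q.
$$
So $\nu$ is the average, over uniformly distributed $c$, of probability measures $\nu_c$ on
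$\Sigma_c$. Almost all of them are invariant and give no mass to the discontinuities. In
the coordinates $(x,j)$, the restriction of $T$ to $\Sigma_c$ is the interval exchange
\begin{equation}\label{eq:IET}
(x,j)\mapsto(x+c+j'/q,\ j'),\qquad j'=j+a\,\theta(x)+b.
\end{equation}

Take $q$ copies $C_j$ of the cylinder $\T\times[0,1]$, indexed by $\Z/q\Z$, and glue the
point $(x,1)$ of $C_j$ to the point $(x+j'/q,0)$ of $C_{j'}$. The result is a compact
translation surface which does not depend on $c$. It is connected, because $C_j$ touches
both $C_{j+b+a}$ and $C_{j+b-a}$, and $2a$ generates $\Z/q\Z$. The map (\ref{eq:IET}) is
the first-return map of the flow in the direction $(c,1)$ to the upper boundaries of the
cylinders. By the theorem quoted above, $\nu_c$ is normalised length for almost every $c$.
Hence $\nu$ is area.
\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thm:Residual}]
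For a continuous function $f$ on $\T^2$ with zero mean, and a positive integer $N$, let
$$
G(f,N)=\Bigl\{p\in\R^2\,:\,\Bigl|\int f\circ\pi\,\mathrm{d}\mu\Bigr|<\frac1N
\ \mbox{ for all }\mu\in\mathcal{M}_p\Bigr\}.
$$
Its complement is closed, by lemma \ref{lemma:Measures} (i) and weak compactness.

To show that $G(f,N)$ is dense, let $p$ be as in lemma \ref{lemma:Rational}, and let
$p_k=(a/q,\beta_k)$, where the $\beta_k$ are irrational and tend to $b/q$. On
$\Omega_{p_k}$ we have $qy_{t+1}\equiv qy_t+q\beta_k$. An irrational rotation is uniquely
ergodic, so $qy_0$ is uniformly distributed under any $\mu_k\in\mathcal{M}_{p_k}$, and
hence under any weak limit point $\mu$ of such measures. By lemmas \ref{lemma:Measures} (i)
and \ref{lemma:Rational}, we have $\int f\circ\pi\,\mathrm{d}\mu=0$. It follows that
$p_k\in G(f,N)$ for all large $k$. The points $p$ of this form are dense in $\R^2$, so
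$G(f,N)$ is dense.

Let $G$ be the intersection of the sets $G(f,N)$, over all $N$ and over a countable dense
family of continuous functions $f$ with zero mean. By Baire's theorem, $G$ is a dense
$G_\delta$ set. For $p\in G$, every measure in $\mathcal{M}_p$ projects to area. Given an
orbit of $T$, every limit point of its empirical measures in $\Omega_p$ belongs to
$\mathcal{M}_p$. So the orbit is uniformly distributed, and in particular dense. The time
averages of any continuous function thus converge everywhere to its mean, and by dominated
convergence area is the only invariant probability measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkiyamaPetho} S. Akiyama and A. Peth\H{o}, Discretized rotation has infinitely
many periodic orbits, \textit{Nonlinearity} \textbf{26} (2013) 871--880.

\bibitem{AlwaniVivaldi} F. Alwani and F. Vivaldi, Nonlinear rotations on a lattice, arXiv
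preprint (2017).

\bibitem{CasatiProsen} G. Casati and T. Prosen, Triangle map: a model of quantum chaos,
\textit{Phys. Rev. Lett.} \textbf{85} (2000) 4261--4264.

\bibitem{DegliEsposti} M. Degli Esposti, Random-walk scaling without Bernoulli statistics:
transport, persistence and resonances in the triangle map, arXiv:2610.34179 (2026).

\bibitem{DegliEspostiGalatolo} M. Degli Esposti and S. Galatolo, Recurrence near given sets
and the complexity of the Casati--Prosen map, \textit{Chaos Solitons Fractals} \textbf{23}
(2005) 1275--1284.

\bibitem{Furstenberg} H. Furstenberg, Strict ergodicity and transformation of the torus,
\textit{Amer. J. Math.} \textbf{83} (1961) 573--601.

\bibitem{HorvatEtAl} M. Horvat, M. Degli Esposti, S. Isola, T. Prosen and L. Bunimovich, On
ergodic and mixing properties of the triangle map, \textit{Physica D} \textbf{238} (2009)
395--415; arXiv:0802.4211.

\bibitem{Keane} M. Keane, Non-ergodic interval exchange transformations, \textit{Israel J.
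Math.} \textbf{26} (1977) 188--196.

\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie, Ergodicity of billiard flows and
quadratic differentials, \textit{Ann. of Math.} \textbf{124} (1986) 293--311.

\bibitem{MasurSmillie} H. Masur and J. Smillie, Hausdorff dimension of sets of nonergodic
measured foliations, \textit{Ann. of Math.} \textbf{134} (1991) 455--543.

\bibitem{NRV} N. Neum\"arker, J. A. G. Roberts and F. Vivaldi, Distribution of periodic
orbits for the Casati--Prosen map on rational lattices, \textit{Physica D} \textbf{241}
(2012) 360--371.

\bibitem{OpenAI1} OpenAI, Ergodicity of triangular billiards with an irrational angle,
preprint, github.com/openai/math (2026).

\bibitem{OpenAI2} OpenAI, Weak mixing of triangular billiards with an irrational angle,
preprint, github.com/openai/math (2026).

\bibitem{RobertsVivaldi} J. A. G. Roberts and F. Vivaldi, A combinatorial model for
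reversible rational maps over finite fields, \textit{Nonlinearity} \textbf{22} (2009)
1965--1982.

\bibitem{Veech} W. A. Veech, Strict ergodicity in zero dimensional dynamical systems and
the Kronecker--Weyl theorem mod 2, \textit{Trans. Amer. Math. Soc.} \textbf{140} (1969)
1--33.

\bibitem{ZhangVivaldi} X.-S. Zhang and F. Vivaldi, Small perturbations of a discrete twist
map, \textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{68} (1998) 507--523.

\end{thebibliography}

\end{document}
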